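\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bt}{\bar\theta}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\ath}{artanh}

\title{The error exponent of regular LDPC codes on the binary erasure channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error exponent of a random $(l,k)$-regular LDPC code on the binary erasure channel, under maximum likelihood decoding, is computed for all degrees $3\le l<k$ and all erasure probabilities below the threshold. The formula conjectured by Mora and Rivoire in 2006 is shown to hold on an interval ending at the threshold. This interval is their whole conjectured range for some ensembles, but not for the $(3,6)$ ensemble. The exponent is also found in the low noise range, which they left open.
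\end{abstract}

\section{Introduction}

Low-density parity-check (LDPC) codes were introduced by Gallager \cite{G}, and are now among the most widely used error correcting codes (see \cite{RU}). When the noise is below a threshold, the probability that the optimal decoder fails on a typical such code is expected to be exponentially small in the block length. The rate of decay is called the error exponent. For dense random linear codes this exponent is known exactly \cite{BF}. For LDPC codes with fixed degrees the literature offers bounds. Lower bounds based on the average weight distribution appear in \cite{G,MB,BM,PL}, and upper bounds which hold for a positive fraction of the codes appear in \cite{BB}. A gap remains even on the erasure channel, where the threshold itself is well understood \cite{MMU}.

The intuitive reason is that close to the threshold, failure is a collective event. A large set of erased bits outnumbers the parity checks which it touches, and so cannot be determined by them. The probability of this depends on the ranks of submatrices of the parity check matrix, and is not captured by counting codewords one at a time.

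In 2006 Mora and Rivoire \cite{MR1,MR2} studied the problem by the non-rigorous cavity method. They obtained an explicit formula, and conjectured that it is exact when the erasure probability lies between a critical value $p_e$ and the threshold $p_c$. They posed the range below $p_e$ as an open problem. This paper settles both questions for every regular ensemble with variable degree at least $3$.

\subsection{Outline of the paper}

Section \ref{sec:model} defines the model, and Section \ref{sec:main} states the results. Section \ref{sec:ex} evaluates the exponent in three examples. Section \ref{sec:proofs} begins with the statements of seven lemmas. The main results are deduced from them in Section \ref{sec:pfmain}, and the lemmas are proved in Sections \ref{sec:pfcalc}--\ref{sec:pflower}.

\subsection{The model}\label{sec:model}

\begin{defn}
Fix integers $3\le l<k$, set $\alpha:=l/k$, and let $n\to\infty$ through values for which $m:=\alpha n$ is an integer. Give $l$ sockets to each of $n$ variables and $k$ sockets to each of $m$ checks. Let $G$ be the bipartite multigraph defined by a uniformly random bijection between the two sets of sockets. A vector $c\in\F_2^n$ is a codeword if the $k$ values seen by each check sum to zero. Write $|c|$ for its weight, $N_j$ for the number of codewords of weight $j$, and $d_{\min}$ for the least weight of a nonzero codeword.

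Let the erased set $\cE$ contain each variable independently with probability $p$. Let $K$ be the space of codewords supported in $\cE$, and let $D=D(\cE):=\dim K$. We write $\P_p,\E_p$ for averages over $\cE$ with $G$ fixed, and $\P,\E$ for averages over everything. The failure probability of the code is
$$P_G(p):=\P_p(D\ge1).$$
\end{defn}

The received word determines the transmitted one exactly when $D=0$. Thus the block error probability of maximum likelihood decoding, with ties broken at random, lies between $P_G(p)/2$ and $P_G(p)$.

\begin{defn}
Logarithms are natural, and $h$ is the binary entropy function. For $q\ge1$ and $\delta\in[0,1]$ set
\begin{gather*}
W_q(z):=\frac{(1+(q-1)z)^k+(q-1)(1-z)^k}{q},\\
w(\delta):=\alpha\inf_{z>0}\log\frac{W_2(z)}{z^{k\delta}}-(l-1)h(\delta),\qquad U_p(\delta):=w(\delta)+\delta\log p.
\end{gather*}
Let $\delta_0$ be the unique zero of $w$ in $(0,1/2)$.
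\end{defn}

We use the following classical first moment facts \cite{G,LS,BM}. For all $j$,
\begin{equation}\label{eq:first}
\E N_j\le (nl+1)e^{nw(j/n)}.
\end{equation}
If $j$ is even and $j/n\to\delta\in(0,1/2)$, then $\frac1n\log\E N_j\to w(\delta)$. Finally, if $\varepsilon_n\to0$ slowly enough, then the event
$$\cG_n:=\{d_{\min}\ge(\delta_0-\varepsilon_n)n\}$$
has probability tending to $1$.

\subsection{Statement of main results}\label{sec:main}

The exponent is expressed through one root of a polynomial. The existence and uniqueness claims in the next definition, like that for $\delta_0$, are verified in Lemma \ref{lem:shape}.

\begin{defn}\label{def:E}
Let $t_c$ be the unique zero in $(0,1)$ of
$$S(t):=(1-t)\big(1+(l-1)t^{k-1}\big)-\alpha(1-t^k).$$
For $q\ge 1$ and $t\in[0,1)$ set
$$r_q(t):=\frac{1-t}{1+(q-1)t},\qquad \pi_q(t):=\frac{r_q(t)}{r_q(t^{k-1})^{l-1}},$$
\begin{align*}
B(t,q):={}&(1-\alpha)\log q-\log\big(1+(q-1)t\big)\\
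&+(l-1)\log\big(1+(q-1)t^{k-1}\big)-(l-1-\alpha)\log\big(1+(q-1)t^k\big).
\end{align*}
Let $p_c:=\pi_1(t_c)$ and $p_e:=\pi_2(t_c)$. For $p\in[p_e,p_c]$ let $q(p)$ be the unique $q\in[1,2]$ with $\pi_q(t_c)=p$, and set $b(p):=B(t_c,q(p))$. Finally, define
$$E(p):=\begin{cases}-\max\{b(p),\ \delta_0\log p\}&\text{if }p_e<p<p_c,\\[3pt]
-\max\limits_{\delta_0\le\delta\le1/2}U_p(\delta)&\text{if }0<p\le p_e.\end{cases}$$
\end{defn}

\begin{thm}\label{thm:main}
For all $3\le l<k$ and all $p\in(0,p_c)$,
$$-\frac1n\log P_G(p)\longrightarrow E(p)\quad\text{in probability.}$$
\end{thm}

The average of $P_G(p)$ over all graphs is only polynomially small, because of rare codes with small distance. It is therefore customary to remove these codes before averaging, and this gives the same exponent.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(a)] Let $\cA_n$ be sets of graphs with $\liminf\P(G\in\cA_n)>0$, on which $d_{\min}\ge(\delta_0-o(1))n$. Then for all $p\in(0,p_c)$,
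$$-\frac1n\log\E[P_G(p)\mid G\in\cA_n]\longrightarrow E(p).$$
\item[(b)] There is $p_*\in[p_e,p_c)$ such that $E=-b$ on $(p_*,p_c)$ and $E<-b$ on $(p_e,p_*)$. One has $p_*=p_e$ if and only if $B(t_c,2)\ge\delta_0\log p_e$.
\item[(c)] $E(p)>0$ for all $p\in(0,p_c)$, and $E(p)\to0$ as $p\uparrow p_c$.
\end{enumerate}
\end{cor}

\begin{remark}
The number $p_c$ is the threshold given by the Maxwell construction \cite{MMU}. In the notation of \cite{MR1}, the substitution $2^x=q$, $\eta=1-t$, $y=1$ turns the cavity equations into $\pi_q(t)=p$, and the potential $\psi(x,1)$ into $B(t,q)$. So $-b(p)$ is the average ``entropic exponent'' which was conjectured there to be exact on $[p_e,p_c]$. Part (b) is a necessary and sufficient condition for that conjecture.

The graph $G$ is simple with probability bounded away from zero. Hence the results also hold for a uniformly random binary parity check matrix with column weights $l$ and row weights $k$.
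\end{remark}

\subsection{Scope for future work}

Predictions for irregular ensembles and for the binary symmetric channel are made in \cite{MR2}. Our argument does not cover these. It uses regularity to match typical and average behavior, and it uses the fact that on the erasure channel the candidate codewords form an affine space. It would also be interesting to know whether any sequence of $(l,k)$-regular codes can have an exponent larger than $-b(p)$.

\section{Some examples}\label{sec:ex}

The decimals in this section are rounded evaluations of the formulas above, and are not used in the proofs.

\subsection{The $(3,4)$ ensemble}
Here $t_c=(\sqrt6-1)/5$, $p_c=0.7460$, $p_e=0.6069$ and $\delta_0=0.1122$. Since $B(t_c,2)=-0.0419$ exceeds $\delta_0\log p_e=-0.0560$, the conjectured formula holds on its whole range. Below $p_e$ the maximum of $U_p$ is attained at an interior point down to $p\approx0.568$. For smaller $p$ one has $E(p)=-\delta_0\log p$.

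\subsection{The $(3,6)$ ensemble}
Here $t_c=0.5677$, $p_c=0.4882$, $p_e=0.3492$ and $\delta_0=0.0227$. Now $B(t_c,2)=-0.0378$ is smaller than $\delta_0\log p_e=-0.0239$, and $p_*\approx0.382$. On $(p_e,p_*)$ the conjectured formula is false. Erasing a single codeword of minimum weight is already more likely than the formula allows.

\subsection{Large degrees}
Let $l,k\to\infty$ with $\alpha$ fixed. Then $t_c\to1-\alpha$, $p_c\to\alpha$ and $p_e\to\alpha/(2-\alpha)$. Also $-b(p)$ tends to $\alpha\log\frac\alpha p+(1-\alpha)\log\frac{1-\alpha}{1-p}$, which is the sphere packing exponent of the erasure channel at rate $1-\alpha$.

\section{Proofs of main results}\label{sec:proofs}

We embed the failure probability in the family of partition functions
$$Z_G(p,q):=\E_p[q^D;\,D\ge1],\qquad\text{so that }Z_G(p,1)=P_G(p).$$
In the range of interest $\E_pq^D$ is dominated by the event $D=0$. Accordingly, the growth rate of $Z_G$ will be a local, and not the global, maximum of the following function.

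\begin{defn}
For $p\in(0,1]$, $q\ge1$ and $0<u\le p^{-1/l}$, put $v:=pu^{l-1}$, so that $v\le1$ and $uv\le1$. Set
$$\Phi(p,q,u):=\alpha\log W_q(v)-(l-1)\log\big(1+(q-1)uv\big),\qquad s(p,q,u):=\frac{quv}{1+(q-1)uv}.$$
The map $u\mapsto s$ is an increasing bijection onto $(0,1]$. For $t\in(0,1)$ set
$$R_q(t):=(l-1)(k-1)\,t^{k-2}\,\frac{(1-t)(1+(q-1)t)}{(1-t^{k-1})(1+(q-1)t^{k-1})}.$$
\end{defn}

The first two lemmas are calculus.

\begin{lem}\label{lem:shape}
Let $q\in[1,2]$ and $p\in(0,1]$.
\begin{enumerate}
\item[(a)] $R_q(t)$ is strictly increasing in $t$ and in $q$. The function $\pi_q$ decreases from $\pi_q(0)=1$ as long as $R_q<1$, and then increases to $\infty$.

For $p\ge\min\pi_q$ let $t_1\le t_2$ be the roots of $\pi_q(t)=p$, and put $u_i:=r_q(t_i^{k-1})$, $s_i:=s(p,q,u_i)$, $B_i:=B(t_i,q)$. These are continuous functions of $(p,q)$.
\item[(b)] Let $q>1$ and $p\ge\min\pi_q$. As a function of $s$, $\Phi$ is strictly decreasing on $(0,s_2]$, increasing on $[s_2,s_1]$ and decreasing on $[s_1,1]$. At $u=u_i$,
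\begin{equation}\label{eq:der}
\Phi=B_i,\qquad\frac{\partial\Phi}{\partial\log p}=\Big(1-\frac1q\Big)s_i,\qquad\frac{\partial\Phi}{\partial\log q}=\frac{S(t_i)}{1+(q-1)t_i^k}.
\end{equation}
For $\min\pi_q<p<1$ these are also the partial derivatives of $B_i$.
\item[(c)] If $p\le\min\pi_2$, then $U_p$ is decreasing on $[0,1/2]$. Otherwise $s\mapsto U_p(s/2)$ has the intervals of strict monotonicity and the critical values given in (b) for $q=2$. The function $w$ is negative on $(0,\delta_0)$, strictly increasing on $[\delta_0,1/2]$, and at most $w(1/2)=(1-\alpha)\log2$ on $[0,1]$.
\item[(d)] $S>0$ on $[0,t_c)$, $S<0$ on $(t_c,1)$, and $\partial_q\pi_q(t_c)<0$. The function $b$ is strictly increasing and concave in $\log p$, with $b(p_c)=0$.
\end{enumerate}
\end{lem}

One consequence will be used repeatedly. For $q\in(1,2]$,
\begin{equation}\label{eq:mono}
\pi_q(t_c)<p<1\quad\Longrightarrow\quad t_1<t_c<t_2\ \text{ and }\ \partial_qB_1>0>\partial_qB_2.
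\end{equation}
At $q=q(p)$ the point $t_c$ is usually the root $t_1$. This can fail for $l=3$ and large $k$, and the next lemma shows that the minimum distance then determines the exponent.

\begin{lem}\label{lem:exc}
Suppose $q\in[1,2]$, $R_q(t_c)\ge1$ and $p\le\pi_q(t_c)$. Then $\max_{[\delta_0,1/2]}U_p=\delta_0\log p$. If also $p\ge p_e$, then $b(p)\le\delta_0\log p$.
\end{lem}

The next three lemmas give the upper bound on $Z_G$. The identity $q^D=\sum_{c\in K}(q/2)^D$ trades a positive exponential moment of $D$ for a sum over codewords of a negative one. Negative moments can be bounded by interpolation.

A \emph{partial graph} with parameters $(N,M)$, where $kM\le lN$, has $N$ variables with $l$ sockets each, and $M$ checks attached to uniformly random disjoint $k$-tuples of these sockets. We define $\cE$, $K$ and $D$ for it as before.

\begin{lem}\label{lem:interp}
Let $\theta\in[1/2,1]$, $\bt:=1-\theta$, $0<u\le p^{-1/l}$ and $v=pu^{l-1}$. For a partial graph with $N\le n$,
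$$\E\theta^D\le e^{O(\sqrt n)}\,\frac{(1-\bt v)^{lN-kM}}{(1-\bt uv)^{(l-1)N}}\left(\frac{(1-\bt v)^k-\bt(1-v)^k}{\theta}\right)^M.$$
The implied constant depends only on $l$ and $k$.
\end{lem}

The \emph{type} of a $d$-tuple of words is the empirical distribution of its $n$ coordinates on $\F_2^d$. Let $\nu_s$ be the law on $\F_2^d$ which gives mass $s/2^d$ to each nonzero point, and let $\KL$ denote relative entropy.

\begin{lem}\label{lem:plant}
Let $d\in\{1,2\}$, $\theta\in[1/2,1]$ and $q=2^d\theta$. Uniformly in $\theta$, in the type $\nu$ and in $0<u\le p^{-1/l}$,
$$\frac1n\log\E\Big[\theta^D\,\#\{\mathbf c\in K^d\text{ of type }\nu\}\Big]\le\Phi(p,q,u)+(l-1)\KL\big(\nu\,\|\,\nu_{s(p,q,u)}\big)+o(1).$$
\end{lem}

\begin{lem}\label{lem:upper}
Let $p\in(0,1)$, and define $\cG_n$ using any sequence $\varepsilon_n\to0$.
\begin{enumerate}
\item[(a)] $\limsup\frac1n\log\E[Z_G(p,2);\cG_n]\le\max_{[\delta_0,1/2]}U_p$.
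\item[(b)] If $q\in(1,2]$ and $\pi_q(t_c)<p$, then
$$\limsup\frac1n\log\E[Z_G(p,q);\cG_n]\le\max\{B_1(p,q),\ \delta_0\log p\}.$$
\end{enumerate}
\end{lem}

The last two lemmas give the lower bound. The first holds for every graph. Let $\beta_L(G)$ be the fraction of variables whose neighborhood of radius $2L$ is not a tree. For the random graph $G$ and fixed $L$ one has $\E\beta_L=O(1/n)$.

\begin{lem}\label{lem:ode}
Fix $q\in(1,2]$ and put $Z^*(p):=\E_p[q^D-1]$. There are constants $C_L$ and continuous functions $s^{(L)}(p)\in[0,1]$, not depending on $G$ or $n$, such that for $p\in(0,1)$,
$$p\,\frac{dZ^*}{dp}\le n\Big(1-\frac1q\Big)\big(s^{(L)}(p)+\beta_L(G)\big)\big(Z^*(p)+p^{-C_L}P_G(p)\big).$$
If $p\ge\min\pi_q$, then $s^{(L)}(p)\downarrow s_1(p,q)$ as $L\to\infty$.
\end{lem}

\begin{lem}\label{lem:weight}
If $j$ is even and $j/n\to\delta\in(\delta_0,1/2)$, then $\frac1n\log N_j\to w(\delta)$ in probability.
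\end{lem}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{sec:pfmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that
\begin{equation}\label{eq:ub}
\limsup\frac1n\log\E[P_G(p);\cG_n]\le-E(p).
\end{equation}
Note that $P_G(p)\le Z_G(p,q)$ for all $q\ge1$. For $p\le p_e$, \eqref{eq:ub} is Lemma \ref{lem:upper}(a). Let $p>p_e$ and $q=q(p)$. If $R_q(t_c)\ge1$, use Lemmas \ref{lem:exc} and \ref{lem:upper}(a). If $R_q(t_c)<1$, then $t_c=t_1$ and $b(p)=B_1(p,q)$. In this case apply Lemma \ref{lem:upper}(b) at $q'>q$ and let $q'\downarrow q$. This proves \eqref{eq:ub}, and Markov's inequality gives $\frac1n\log P_G(p)\le-E(p)+o_P(1)$.

In the other direction, Lemma \ref{lem:weight} gives $d_{\min}\le(\delta_0+o_P(1))n$, and $P_G(p)\ge p^{d_{\min}}$. So it remains to treat those $p$ for which $-E(p)>\delta_0\log p$. There are two cases.

\medskip\noindent
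(i) \emph{The erasure probability is $p_0\in(p_e,p_c)$, and $b(p_0)>\delta_0\log p_0$.}

Fix $q:=q(p_0)\in(1,2)$. By Lemma \ref{lem:exc} we have $R_q(t_c)<1$, and so $b(p_0)=B_1(p_0,q)$. We will follow $Z^*(p)$ from $p=1$ down to $p_0$.

By concavity, $b(p)>\delta_0\log p$ on all of $[p_0,p_c]$. Extend $b$ by $0$ on $[p_c,1]$. Since $P_G$ is increasing and $b$ is continuous, the upper bound applied on a finite grid gives
\begin{equation}\label{eq:unif}
\sup_{p_0\le p\le1}\Big\{\frac1n\log P_G(p)-b(p)\Big\}\le o_P(1).
\end{equation}
We claim that
\begin{equation}\label{eq:gap}
b(p)<B_1(p,q)\qquad\text{for }p_0<p\le1.
\end{equation}
If $p<p_c$, then $q(p)<q$. Hence $R_{q(p)}(t_c)<1$ and $b(p)=B_1(p,q(p))$, and \eqref{eq:mono} gives the claim. If $p_c\le p<1$, then by \eqref{eq:mono} the function $B_1(p,\cdot)$ is strictly increasing on $[1,2]$, and it vanishes at $1$. Finally $B_1(1,q)=(1-\alpha)\log q>0$.

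Fix $p_1\in(p_0,1)$, and let $\eta>0$ be less than one third of the minimum of $B_1(\cdot,q)-b$ on $[p_1,1]$. Choose $L$ so that
$$\int_{p_1}^1\big(s^{(L)}(p)-s_1(p,q)\big)\frac{dp}p<\frac\eta2.$$
Put $g(p):=\frac1n\log Z^*(p)-B_1(p,q)$. Since $D\ge n-m$ when everything is erased, $g(1)\ge-o(1)$. By \eqref{eq:unif}, with probability tending to one, $P_G(p)\le e^{-\eta n}Z^*(p)$ at every $p\in[p_1,1]$ where $g(p)\ge-\eta$. At all such $p<1$, Lemma \ref{lem:ode} and \eqref{eq:der} give
$$p\,g'(p)\le s^{(L)}(p)-s_1(p,q)+o_P(1),$$
uniformly in $p$. Suppose $g$ takes the value $-\eta$ in $[p_1,1]$. Integrating from the largest such point up to $1$ gives $g(1)\le-\eta/2+o_P(1)$, which contradicts $g(1)\ge-o(1)$. Thus $g(p_1)>-\eta$ with probability tending to one. Now $Z_G(p_0,q)\ge Z^*(p_0)\ge(p_0/p_1)^nZ^*(p_1)$. Letting $\eta\downarrow0$ and then $p_1\downarrow p_0$, we get
$$\frac1n\log Z_G(p_0,q)\ge b(p_0)-o_P(1).$$

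For $q'\in(q,2]$, Lemma \ref{lem:upper}(b) and \eqref{eq:mono} give $\frac1n\log Z_G(p_0,q')\le B_1(p_0,q')+o_P(1)$. The function $x\mapsto\log Z_G(p_0,e^x)$ is convex. Comparing its values at $0<\log q<\log q'$ yields
$$\frac1n\log P_G(p_0)\ge b(p_0)-\log q\cdot\frac{B_1(p_0,q')-B_1(p_0,q)}{\log q'-\log q}-o_P(1).$$
As $q'\downarrow q$ the difference quotient tends to $0$, by \eqref{eq:der} and $S(t_c)=0$. This settles case (i).

\medskip\noindent
(ii) \emph{$p\le p_e$ and $\max_{[\delta_0,1/2]}U_p>\delta_0\log p$.}

In this case $t_1,u_1,s_1,B_1$ are evaluated at $(p,2)$. By Lemma \ref{lem:shape}(c), the maximum of $U_p$ on $[\delta_0,1]$ equals $B_1$, and is attained only at $\delta_1:=s_1/2\in(\delta_0,1/2)$. Lemma \ref{lem:weight} gives
\begin{equation}\label{eq:Z2}
Z_G(p,2)\ge\sum_{j\ge1}N_jp^j\ge e^{nB_1-o_P(n)}.
\end{equation}
Fix $\gamma>0$. We show that the event $D\ge\gamma n$ contributes a negligible part of this.

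By Lemma \ref{lem:exc}, $R_2(t_c)<1$. Since $p\le\pi_2(t_c)$, it follows that $t_1\ge t_c$, and so $S(t_1)\le0$. For laws $\nu$ on $\F_2^2$ set
$$\Psi(q,\nu):=\Phi(p,q,u_1)+(l-1)\KL\big(\nu\,\|\,\nu_{s(p,q,u_1)}\big)-\gamma\log(q/2).$$
At $(2,\nu_{s_1})$ this equals $B_1$, and by \eqref{eq:der} its derivative in $\log q$ is at most $-\gamma$. So there are $q\in(2,4]$ and $\eta\in(0,\delta_1)$ such that $\Psi(q,\nu)\le B_1-\eta$ whenever $\|\nu-\nu_{s_1}\|_\infty\le2\eta$.

Call a word $c$ good if $\big||c|/n-\delta_1\big|\le\eta$. Call a pair $(c,c')$ good if $c$, $c'$ and $c+c'$ are all good. These three weights determine the type of the pair, and so the type of a good pair is within $2\eta$ of $\nu_{s_1}$. Suppose $D\ge\gamma n$ and $n$ is large. Then either a fifth of $K$ consists of nonzero words which are not good, or three quarters of $K$ is good. In the second case a quarter of $K^2$ is good. Hence
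$$2^D1\{D\ge\gamma n\}\le5\,\#\{c\in K\setminus\{0\}\text{ not good}\}+4\Big(\frac q2\Big)^{-\gamma n}\Big(\frac q4\Big)^D\#\{\text{good pairs in }K^2\}.$$
Take expectations on $\cG_n$. Use \eqref{eq:first} for the first term, and Lemma \ref{lem:plant} with $d=2$ and $\theta=q/4$ for the second. The result is at most $e^{n(B_1-\eta')}$ for some $\eta'>0$. By Markov's inequality and \eqref{eq:Z2},
$$2^{\gamma n}P_G(p)\ge\E_p[2^D;\,1\le D<\gamma n]\ge e^{nB_1-o_P(n)}.$$
Since $\gamma$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The upper bound on the expectation in (a) is \eqref{eq:ub}. The lower bound holds because convergence in probability survives conditioning on $\cA_n$. For (b), the function $b(p)-\delta_0\log p$ is concave in $\log p$ and positive at $p_c$, so the set where it is nonnegative is an interval $[p_*,p_c]$. For (c), note that $b<0$ on $[p_e,p_c)$ and $b(p_c)=0$, and that $E$ is nonincreasing by Theorem \ref{thm:main}.
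\end{proof}

\subsection{Proofs of Lemmas \ref{lem:shape} and \ref{lem:exc}}\label{sec:pfcalc}

In this section $T$ stands for $t^{k-1}$. We use twice in the paper that if a power series $\varphi$ has nonnegative coefficients, at least two of them positive, then $\log\varphi(e^x)$ is strictly convex. Consequently
\begin{equation}\label{eq:ratio}
\varphi(ay)/\varphi(y)\text{ is strictly increasing in }y>0\text{ for each }a>1.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:shape}]
(a) We have $R_q(e^{-y})=(l-1)(k-1)\varphi(y)/\varphi((k-1)y)$, where $\varphi(y)=e^y+q-2-(q-1)e^{-y}$. This series has nonnegative coefficients for $q\in[1,2]$. By \eqref{eq:ratio}, $R_q$ increases from $0$ to $l-1$. It increases in $q$ because $t>T$. The claim about $\pi_q$ follows from $l\ge3$ and
$$\frac{d}{dt}\log\pi_q(t)=\frac{q\,(R_q(t)-1)}{(1-t)(1+(q-1)t)}.$$

(b) The map $r_q$ is a decreasing involution of $[0,1]$. Put $t=r_q(v)$ and $\tilde u=r_q(T)$. Then
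\begin{equation}\label{eq:W}
\frac{d\log W_q(v)}{d\log v}=\frac{k(q-1)\tilde uv}{1+(q-1)\tilde uv},\qquad
\frac{d\Phi}{d\log v}=\frac{l(q-1)\tilde uv}{1+(q-1)\tilde uv}-\frac{l(q-1)uv}{1+(q-1)uv}.
\end{equation}
The second expression has the sign of $\tilde u-u$, which is the sign of $p-\pi_q(t)$. This gives the intervals of monotonicity. At a critical point $u=\tilde u$, and
\begin{gather*}
W_q(v)=\frac{q^{k-1}(1+(q-1)t^k)}{(1+(q-1)t)^k},\qquad 1+(q-1)uv=\frac{q(1+(q-1)t^k)}{(1+(q-1)t)(1+(q-1)T)},\\
s=\frac{(1-t)(1-T)}{1+(q-1)t^k},\qquad\frac{\partial\log W_q(v)}{\partial\log q}=\frac{k(1-t)-(1-t^k)}{1+(q-1)t^k}.
\end{gather*}
The first line gives $\Phi=B(t,q)$, and the second gives the derivative in $\log q$. At a critical point the derivative in $\log p$ may be computed with $v$ held fixed. Then $uv=(v^l/p)^{1/(l-1)}$, and the derivative is $(1-1/q)s$. The last assertion is the chain rule.

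(c) Let $\delta\in(0,1/2]$. By \eqref{eq:W}, the infimum defining $w(\delta)$ is attained at the point $z=v\in(0,1]$ with $\delta=\tilde uv/(1+\tilde uv)$, where $q=2$. The corresponding $t=r_2(v)$ decreases from $1$ to $0$ as $\delta$ increases, and
$$U_p'(\delta)=-l\log v+(l-1)\log(\tilde uv)+\log p=\log\frac{p}{\pi_2(t)}.$$
At a critical point, substituting $h(\delta)=\log(1+uv)-\delta\log(uv)$ gives $U_p(\delta)=\Phi(p,2,u)$. Taking $p=1$ shows that $w$ first decreases from $w(0)=0$ and then increases to $w(1/2)=(1-\alpha)\log 2$. For $\delta\ge1/2$ we have $w(\delta)\le w(1-\delta)$, because $W_2(z)\le z^kW_2(1/z)$ for $z\ge1$.

(d) We have $S(0)=1-\alpha$, $S(1)=0$ and $S'(t)=(1-T)(R_1(t)-1)$. By (a), $S$ has exactly one zero $t_c$ in $(0,1)$, has the stated signs, and satisfies $R_1(t_c)<1$. Hence at $t=t_c$,
$$(l-1)t^{k-2}<\frac{1-T}{(k-1)(1-t)}\le\frac{1+T}{1+t}\le\frac{1+(q-1)T}{1+(q-1)t}.$$
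The middle inequality is $\tanh((k-1)y)\le(k-1)\tanh y$ with $t=e^{-2y}$. The inequality between the two ends says that $\partial_q\log\pi_q(t_c)<0$. By \eqref{eq:der} and $S(t_c)=0$,
$$\frac{db}{d\log p}=\Big(1-\frac1q\Big)\frac{(1-t)(1-T)}{1+(q-1)t^k},\qquad t=t_c,\quad q=q(p).$$
This is positive and increasing for $q\in(1,2]$, and $q(p)$ is decreasing. Finally $B(t,1)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exc}]
Write $t=t_c$ and $R=R_1(t_c)$. We first show that the hypothesis forces
\begin{equation}\label{eq:exc}
l=3,\qquad k\ge36,\qquad \pi_q(t_c)<1.82/k.
\end{equation}
Let $J$ be a Binomial$(k,1-t)$ variable conditioned to be at least $2$. The equation $S(t)=0$ says that $\E J=l$, and then $R=2(l-1)\P(J=2)/l$. Let $J'$ be a Poisson$(\lambda)$ variable conditioned in the same way and with the same mean, so that $\frac1\lambda-\frac1{e^\lambda-1}=\frac1l$. The ratio $\P(J=i)/\P(J'=i)$ is log-concave in $i$. If it were at least $1$ at $i=2$, then $J$ would be strictly stochastically smaller than $J'$, contradicting the equality of means. So $\P(J=2)<\P(J'=2)$, which gives
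$$R\le\frac{(l-1)\lambda}{e^\lambda-1}.$$
If $l\ge4$, then $e^{l-1}-1\ge l(l-1)$ gives $\lambda\ge l-1$. Hence $R<1/2$ and $R_q(t)\le2R<1$, contrary to hypothesis. So $l=3$, and then $\lambda>2.14$ and $R<0.571$.

Put $\rho:=tR/2<0.2855$ and $x:=T/(1-T)$. The equation $S(t)=0$ and the definition of $R$ read
$$k(1-t)=3(1-\rho),\qquad x=\frac k{k-1}\cdot\frac\rho{3(1-\rho)}.$$
In particular $T\ge tR/(6-2tR)$. Since $1\le R_2(t)=R(1+t)/(1+T)$, we get
$$R(1+t)-\frac{tR}{6-2tR}\ge1.$$
The left side increases in $R$ and in $t$, and is below $0.999$ at $(R,t)=(0.571,0.94)$. So $t>0.94$, which gives $k\ge36$ and $x\le0.137$. Finally, $R_q(t)\ge1$ says that $(1+(q-1)T)/(1+(q-1)t)\le R$. Therefore
$$k\pi_q(t)\le k(1-t)R\,\frac{1+T}{(1-T)^2}\le3R(1-0.47R)(1+x)(1+2x)<1.82.$$
This proves \eqref{eq:exc}.

If $p<\min\pi_2$, then $U_p$ is decreasing and $p<p_e$, so there is nothing more to prove. Let $\min\pi_2\le p\le\bar p:=1.82/k$. We claim that
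\begin{equation}\label{eq:exc2}
B_1(p,2)\le-\frac{0.04}k\qquad\text{and}\qquad\delta_0\log p\ge-\frac{0.01}k.
\end{equation}
Write $t_1(p,2)=e^{-y}$. The inequality $R_2(t_1)\le1$ gives $\sinh((k-1)y)\ge2(k-1)y$, so $(k-1)y>2.17$. Thus $u_1=\tanh((k-1)y/2)$ satisfies $u_1^3\ge1/2$, and $p\ge pu_1^2=\tanh(y/2)\ge1/k$.

As $B_1$ increases in $p$, it is enough to prove the first claim at $\bar p$. Put $\zeta=u_1^3$. Since $W_2(v)\le\cosh(kv)$,
$$kB_1(\bar p,2)\le3\log\cosh(1.82\,\zeta^{2/3})-2k\log(1+1.82\,\zeta/k).$$
The first term is concave on $[1/2,1]$, because $\sinh2a\ge4a$ for $a\ge1.1$. Its tangent at $1$ bounds it by $3.46-3.45(1-\zeta)$. The subtracted term is at least $72\zeta\log(1+1.82/36)\ge3.55\,\zeta$. The difference is at most $0.01-0.1\zeta\le-0.04$.

For the second claim take $\delta=3/(k-1)^3$ and $a=k\delta/2<0.002$. Using $W_2(z)\ge1+\binom k2z^2$, $h(a)\ge a\log(1/a)+a(1-a)$ and $h(\delta)\le\delta\log(e/\delta)$, we get
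$$w(\delta)\ge\frac3k\Big(h(a)+a\log\binom k2\Big)-2h(\delta)\ge\frac\delta2(\log3-1-3a)>0.$$
So $\delta_0<\delta$, and $\delta_0\log p\ge-3(\log k)/(k-1)^3\ge-0.01/k$.

By Lemma \ref{lem:shape}(c), \eqref{eq:exc2} gives the first assertion of the lemma. If $p\ge p_e$, then $b(p)\le B_1(p,q(p))\le B_1(p,2)$ by \eqref{eq:mono}, which gives the second.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:interp}, \ref{lem:plant} and \ref{lem:upper}}\label{sec:pfupper}

Call a variable, and each of its sockets, \emph{frozen} if every element of $K$ vanishes there. The next proof uses the interpolation method, which was developed for sparse graphs in \cite{FL} and applied to codes in \cite{Mo}. Its use with frozen variables to bound a rank is as in \cite{CEGHR}. The idea of interpolating along a random walk when the degrees are prescribed is due to Salez \cite{Sa}.

\begin{proof}[Proof of Lemma \ref{lem:interp}]
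Set $\kappa:=\bt/\theta\le1$, $t:=(1-v)/(1-\bt v)$, and
$$A:=\frac{(1-\bt v)^l}{(1-\bt uv)^{l-1}},\quad\Gamma:=1+\kappa(1-t^k),\quad\tau:=\frac{t^{k-1}}{1+\kappa(1-t^{k-1})},\quad\Lambda:=1+\kappa\tau(1-t).$$
Then $\tau\in[0,1]$ and $\tau/\Lambda=t^{k-1}/\Gamma$. The claim is that $\E\theta^D\le e^{O(\sqrt n)}A^N\Gamma^M$. Deleting a check changes $D$ by at most one, and $\Gamma\ge1$. So we may assume that $M=0$ or $lN-kM\ge\sqrt n$, and that $n$ is large.

Consider a partial graph with $a$ checks, in which $j$ further uniformly chosen sockets carry a \emph{pin}. Each pin is active independently with probability $\tau$, and an active pin constrains its variable to be $0$. Let $Y(a,j):=\Gamma^{-a}\Lambda^{-j}\E\theta^D$ for this system. Suppose that the number $F:=lN-ka-j$ of unused sockets is at least $\sqrt n$. Let $\xi$ be the fraction of them which are frozen, and put $\bar\xi:=\E[\theta^D\xi]/\E\theta^D$.

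A new pin multiplies $\theta^D$ by $1+\kappa$ if it is active and its socket is not frozen, and by $1$ otherwise. So
$$\frac{Y(a,j+1)}{Y(a,j)}=1-\frac{\kappa\tau}\Lambda(\bar\xi-t).$$
A new check multiplies $\theta^D$ by at most $1+\kappa$, and by $1$ if all its sockets are frozen. The latter event has conditional probability at least $\xi^k-k^2/F$, and $\xi^k\ge t^k+kt^{k-1}(\xi-t)$. So
$$\frac{Y(a+1,j)}{Y(a,j)}\le1-k\,\frac{\kappa\tau}\Lambda(\bar\xi-t)+\frac{k^2}F.$$
Eliminating $\bar\xi$ gives
\begin{equation}\label{eq:walk}
Y(a,j+1)\ge\Big(1-\frac{2k}{\sqrt n}\Big)\Big(\frac1kY(a+1,j)+\frac{k-1}kY(a,j)\Big).
\end{equation}

Let $M\ge1$, and let $a_i$ be the number of successes in the first $i$ of $kM$ independent trials with success probability $1/k$. The event $a_{kM}=M$ has probability at least $1/(kM+1)$. Every sequence in this event has a cyclic shift for which $ka_i\le i$ for all $i$. Along such a sequence the states $(a_i,kM-i)$ all have at least $\sqrt n$ unused sockets. Iterating \eqref{eq:walk} and discarding all other sequences, we get
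$$Y(0,kM)\ge\frac{(1-2k/\sqrt n)^{kM}}{(kM+1)^2}\,Y(M,0)=e^{-O(\sqrt n)}\,Y(M,0).$$

It remains to show that $Y(0,j)\le n^{O(1)}A^N$. Suppose there are no checks and exactly $j'$ active pins, of which $J_i$ lie on variable $i$. The expectation of $\theta^D$ is then
$$V(N,j'):=\E\prod_{i\le N}\big(1-\bt p\,1\{J_i=0\}\big).$$
The law of $J_1$ is within $O(1/N)$ in total variation of Binomial$(l,1-y)$, where $y=1-j'/(lN)$. Hence
$$\E\big[(1-\bt p\,1\{J_1=0\})(1-\bt v)^{J_1}\big]=(1-\bt v+\bt vy)^l-\bt py^l+O(1/N).$$
Convexity of $x^l$, with weights $1-\bt uv$ and $\bt uv$, gives $(1-\bt v+\bt vy)^l\le A+\bt py^l$. As $A\ge2^{-l}$, the last display is at most $A(1+O(1/N))$. Conditioning on $J_1$ and using induction on $N$ now gives $V(N,j')\le n^{O(1)}A^N(1-\bt v)^{-j'}$. Finally $(1-\bt v)^{-1}=1+\kappa(1-t)$, so the last factor has mean $\Lambda^j$ when $j'$ is Binomial$(j,\tau)$.
\end{proof}

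\begin{proof}[Proof of Lemma \ref{lem:plant}]
Fix $\mathbf c\in(\F_2^d)^n$ of type $\nu$, and put $N=n\nu(0)$. Its support is erased with probability $p^{n-N}$. Label each check socket by the value of $\mathbf c$ at the variable to which it is attached. This labeling is uniform among the $\binom{nl}{nl\nu}$ labelings of type $\nu$. The tuple $\mathbf c$ consists of codewords exactly when the labels at each check sum to zero.

Condition on such a labeling, and let $M$ be the number of checks all of whose labels vanish. These checks and the $N$ variables outside the support form a partial graph. Let $D'$ be its value of $D$. The other $m-M$ checks impose one linear equation each, so $D\ge D'+(n-N)-(m-M)$ when the support is erased.

Put $f(0)=1-\bt v$ and $f(a)=\theta v$ for $a\ne0$. For $x\in(\F_2^d)^k$ put
$$g(x):=\frac1\theta\Big(\prod_{i=1}^kf(x_i)-\bt(1-v)^k1\{x=0\}\Big)\ge0.$$
Exactly $lN-kM$ zero labels lie on checks which have a nonzero label. So by Lemma \ref{lem:interp}, the conditional expectation of $\theta^D1\{\mathbf c\in K^d\}$ is at most
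$$e^{O(\sqrt n)}\Big(\frac{p\theta}{(\theta v)^l}\Big)^{n-N}(1-\bt uv)^{-(l-1)N}\prod_{\text{checks}}g(\text{labels at the check}).$$
Fourier inversion on $\F_2^d$ gives
$$\sum_{x_1+\dots+x_k=0}g(x)=\frac{(1+(q-1)v)^k+(2^d-1)(1-v)^k}{2^d\theta}-\frac{\bt(1-v)^k}\theta=W_q(v).$$
Also $p\theta/(\theta v)^l=(\theta uv)^{-(l-1)}$. Sum over all zero sum labelings, of any type, and over $\mathbf c$. The expectation in the lemma is at most
$$e^{O(\sqrt n)}\,\frac{\binom n{n\nu}}{\binom{nl}{nl\nu}}\,W_q(v)^m\Big((1-\bt uv)^N(\theta uv)^{n-N}\Big)^{-(l-1)}.$$
The ratio of multinomial coefficients is $\exp\{-(l-1)nH(\nu)+O(\log n)\}$, where $H$ is entropy. The result follows, since $1-\bt uv$ and $\theta uv$ are the masses of $\nu_s$ multiplied by $1+(q-1)uv$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
For $q\le2$ we have $q^D1\{D\ge1\}\le2\sum_{c\in K\setminus\{0\}}(q/2)^D$. It is enough to bound, uniformly in $\delta\ge\delta_0-\varepsilon_n$, the exponential rate of the expected contribution of the words of weight $\delta n$. For each $\delta$ we are free to replace $q$ by any $q'\in[q,2]$. With $q'=2$ the rate is at most $U_p(\delta)$ by \eqref{eq:first}. This proves (a), as $U_p(\delta)\le U_p(1/2)$ for $\delta\ge1/2$.

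For (b), note that \eqref{eq:mono} applies to every $q'\in[q,2]$. If $\delta\le1/2$, then Lemma \ref{lem:plant} with $d=1$ bounds the rate by $\Phi(p,q',u)$, where $u$ solves $s(p,q',u)=2\delta$. The following four cases cover all $\delta$.
\begin{enumerate}
\item[(i)] If $2\delta\le s_2(p,2)$, the rate is at most $U_p(\delta)\le U_p(\delta_0-\varepsilon_n)=\delta_0\log p+o(1)$.
\item[(ii)] If $s_2(p,q)\le2\delta\le1$, take $q'=q$. The rate is at most $B_1(p,q)$ by Lemma \ref{lem:shape}(b).
\item[(iii)] If $s_2(p,2)<2\delta<s_2(p,q)$, choose $q'\in(q,2)$ with $s_2(p,q')=2\delta$. By \eqref{eq:mono} the rate is at most $B_2(p,q')\le B_2(p,q)\le B_1(p,q)$.
\item[(iv)] If $\delta>1/2$, put $\theta=q/2$ and use $D\ge|\cE|-m$. The rate is at most
$$w(\delta)+\delta\log(p\theta)+(1-\delta)\log(1-p+p\theta)-\alpha\log\theta.$$
This is largest at $\delta=1/2$. There, by the inequality of arithmetic and geometric means, it is at most
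$$\log(1+(q-1)p)-\alpha\log q\le\Phi(p,q,1)\le B_1(p,q).$$
The last step uses $u_1\le1$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:ode} and \ref{lem:weight}}\label{sec:pflower}

The weight $q^D$ defines a random cluster model on the columns of the parity check matrix, and we compare it with its wired version on a tree. We use Holley's inequality in the following form \cite[Theorem 4.8]{GHM}. Let $\mu,\mu'$ be strictly positive laws on subsets of a finite set. Suppose that whenever $F\subset F'$ and $x\notin F'$, the $\mu$-probability that $x$ is present given that the rest is $F$ is at most the $\mu'$-probability that $x$ is present given that the rest is $F'$. Then $\mu'$ stochastically dominates $\mu$.

\begin{proof}[Proof of Lemma \ref{lem:ode}]
Removing $i$ from $\cE$ lowers $D$ by one if $i$ is not frozen, and leaves it unchanged otherwise. So
\begin{equation}\label{eq:russo}
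p\,\frac{dZ^*}{dp}=\Big(1-\frac1q\Big)\sum_{i=1}^n\E_p[q^D;\ i\text{ not frozen}].
\end{equation}
Each summand is at most $Z^*(p)+P_G(p)$. Now suppose that the neighborhood of radius $2L$ of $i$ is a tree. Let $V$ be its set of variables, and $C_L:=|V|$. For $F\subset V$ let $D'(F)$ be the dimension of the space of words supported in $F$ which satisfy the checks of the tree. Fix $\cE\setminus V$, and consider the laws
$$\mu(F)\propto p^{|F|}(1-p)^{|V\setminus F|}q^{D(F\cup(\cE\setminus V))},\qquad\mu'(F)\propto p^{|F|}(1-p)^{|V\setminus F|}q^{D'(F)}.$$
Under either law, the conditional probability that $x$ is present is $pq/(pq+1-p)$ if adding $x$ raises the dimension, and $p$ otherwise. A codeword of $G$ restricts to a codeword of the tree. So if adding $x$ to $F$ raises $D$, then adding $x$ to any $F'\supset F$ raises $D'$. By Holley's inequality $\mu'$ dominates $\mu$. If $i$ is not frozen in $G$, then it is not frozen in the tree, and the latter event is increasing. Let $s^{(L)}(p)$ be its $\mu'$-probability.

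The event $\cA:=\{D(\cE\cup V)\ge1\}$ depends only on $\cE\setminus V$, and holds whenever $i$ is not frozen. Also $p^{C_L}\P_p(\cA)\le P_G(p)$. Hence
$$\E_p[q^D;\ i\text{ not frozen}]\le s^{(L)}\,\E_p[q^D;\cA]\le s^{(L)}\big(Z^*(p)+p^{-C_L}P_G(p)\big).$$
With \eqref{eq:russo} this proves the inequality.

To compute $s^{(L)}$, set $u^{(0)}=1$ and $u^{(j+1)}=r_q\big(r_q(p(u^{(j)})^{l-1})^{k-1}\big)$. Consider a variable $x$ at height $2j$ with $d$ child checks, under the tilted law on its own subtree. We claim that it is frozen with probability $r_q(p(u^{(j)})^d)$. For $j=0$ this is immediate. For the inductive step, first impose the value $0$ at $x$. Under the product of the laws on the lower subtrees, all children of a given child check are frozen with probability $T=r_q(p(u^{(j-1)})^{l-1})^{k-1}$. Otherwise that check lowers the dimension by one. So the two cases have weights in the ratio $T:(1-T)/q=(1-u^{(j)}):u^{(j)}$. Releasing $x$ raises the dimension exactly when $x$ is erased and all $d$ checks are in the second case. Thus the odds that $x$ is frozen are $(1-p(u^{(j)})^d):qp(u^{(j)})^d$, as claimed.

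It follows that $s^{(L)}=s(p,q,u^{(L)})$. The recursion is given by an increasing map of $[0,1]$, so $u^{(L)}$ decreases to its largest fixed point, which is $u_1$.
\end{proof}

The variance of $N_j$ was computed by Rathi \cite{Ra} (see also \cite{BB}), under a hypothesis on the dominant overlap which has to be checked for each ensemble. Related second moment results for large check degree are in \cite{Si}. We need all degrees, and so we locate the dominant overlap by a convexity argument in the spirit of Mrs.\ Gerber's lemma \cite{WZ}.

We then apply the small subgraph conditioning method of Robinson and Wormald, in the following form \cite[Theorem 1]{J}. Let $Y_n\ge0$, and let $(X_{i,n})_{i\ge1}$ converge jointly to independent Poisson variables with means $\lambda_i$. Suppose that under the law biased by $Y_n/\E Y_n$ they converge to independent Poisson variables with means $\lambda_i(1+\varrho_i)$, where $\varrho_i>-1$. If $\E Y_n^2/(\E Y_n)^2\to\exp(\sum_i\lambda_i\varrho_i^2)<\infty$, then $Y_n/\E Y_n$ converges in law to an almost surely positive limit.

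\begin{proof}[Proof of Lemma \ref{lem:weight}]
In Steps 1--3 we write $\delta$ for $j/n$. All estimates are locally uniform in $\delta$. Let $z\in(0,1)$ attain the infimum in $w(\delta)$. Let $Y\in\{0,1\}^k$ have the law $Q$ proportional to $z^{|Y|}$ on words of even weight, so that $\E Y_i=\delta$. Let $\varrho$ be the correlation of $Y_1$ and $Y_2$.

\medskip\noindent\emph{Step 1: a moment inequality.}
The zeros of $W_2$ are purely imaginary. So $|Y|/2$ is a sum of $\lfloor k/2\rfloor$ independent Bernoulli variables, whose means $b_i$ add up to $k\delta/2$. For $g:\{0,1\}\to[0,\infty)$, the weighted inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:BL}
\E\prod_{i=1}^kg(Y_i)=g(0)^{k-2\lfloor k/2\rfloor}\prod_i\big((1-b_i)g(0)^2+b_ig(1)^2\big)\le\big(\E g(Y_1)^2\big)^{k/2}.
\end{equation}
Also $k\delta(1-\delta)(1+(k-1)\varrho)=\operatorname{Var}|Y|=4\sum b_i(1-b_i)\le2k\delta(1-\delta)$. Hence $|\varrho|\le1/(k-1)$, and
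\begin{equation}\label{eq:KS}
(l-1)(k-1)\varrho^2\le\frac{l-1}{k-1}<1.
\end{equation}

\noindent\emph{Step 2: pairs of codewords.}
Let $\nu(x,y)$ be a type whose two marginals have mean $\delta$. Let $\mu_y:=|1-2\nu(1\mid y)|$, and let $\E_y$ denote the average over $y$. Define $\delta'\in[0,\delta]$ by requiring that $h(\delta')$ is the conditional entropy of $x$ given $y$. We claim that
\begin{equation}\label{eq:pair}
\E\,\#\{\text{pairs of codewords of type }\nu\}\le n^{O(1)}e^{n(w(\delta)+w(\delta'))}.
\end{equation}
For $\mu,f\in[0,1]$ put $\chi(\mu,f):=-\frac{1+\mu}2\log\frac{1+f}2-\frac{1-\mu}2\log\frac{1-f}2$. With $\mu'=1-2\delta'$ we have $\E_y\chi(\mu_y,\mu_y)=\chi(\mu',\mu')=h(\delta')$. Writing the variable in the definition of $w$ as $(1-f)/(1+f)$ gives
\begin{equation}\label{eq:wdual}
w(\delta')=-(l-1)h(\delta')-\alpha\log2+l\inf_{0\le f\le1}\Big\{\chi(\mu',f)+\frac1k\log(1+f^k)\Big\}.
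\end{equation}

Choose $f_y\in[0,1]$ and $\omega_y>0$. Give the label $(x,y)$ the weight $z^y\omega_y(1\pm f_y)/2$, with the plus sign for the more likely value of $x$ given $y$. Count socket labelings as in the proof of Lemma \ref{lem:plant}. By \eqref{eq:BL}, the total weight of the zero sum labelings of one check is at most $W_2(z)(A_+^{k/2}+A_-^{k/2})/2$, where $A_+=\E_y\omega_y^2$ and $A_-=\E_y\omega_y^2f_y^2$. So the left side of \eqref{eq:pair} is at most
$$n^{O(1)}\exp\big\{n\big(w(\delta)-(l-1)h(\delta')-\alpha\log2+l\,\Xi\big)\big\},$$
where
$$\Xi:=\E_y\big[\chi(\mu_y,f_y)-\log\omega_y\big]+\frac1k\log\big(A_+^{k/2}+A_-^{k/2}\big).$$
It suffices to make $\Xi$ at most the infimum in \eqref{eq:wdual}.

For $\gamma\in[0,1]$ let $\psi_\gamma(\mu):=\min_f\{\chi(\mu,f)+\frac12\log(1+\gamma f^2)\}$. The minimizer $f=f_\gamma(\mu)$ is the unique solution of $\mu=(1+\gamma)f/(1+\gamma f^2)$, that is, of $\ath\mu=\ath f+\ath\gamma f$. It is continuous in $(\gamma,\mu)$. The derivative of $\psi_\gamma(\mu)$ with respect to the entropy $\chi(\mu,\mu)$ equals
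$$\frac{\ath f}{\ath\mu}=\Big(1+\frac{\ath\gamma f}{\ath f}\Big)^{-1}.$$
By \eqref{eq:ratio} this is nondecreasing in $\mu$, while the entropy decreases in $\mu$. So $\psi_\gamma$ is a concave function of the entropy, and Jensen's inequality gives $\E_y\psi_\gamma(\mu_y)\le\psi_\gamma(\mu')$.

Take $f_y=f_\gamma(\mu_y)$ and $\omega_y=(1+\gamma f_y^2)^{-1/2}$, so that $A_++\gamma A_-=1$. The ratio $A_-/A_+\in[0,1]$ is continuous in $\gamma$, so we can choose $\gamma$ with $\gamma=(A_-/A_+)^{k/2-1}$. Then $A_+^{k/2}+A_-^{k/2}=(1+\gamma^{k/(k-2)})^{-(k-2)/2}$, and therefore
$$\Xi\le\psi_\gamma(\mu')-\frac{k-2}{2k}\log\big(1+\gamma^{k/(k-2)}\big).$$
H\"older's inequality $1+\gamma f^2\le(1+f^k)^{2/k}(1+\gamma^{k/(k-2)})^{(k-2)/k}$ shows that this is at most the infimum in \eqref{eq:wdual}. This proves \eqref{eq:pair}.

\medskip\noindent\emph{Step 3: the second moment.}
Let $H_n(a)$ be the probability that two independent uniform subsets of $\{1,\dots,n\}$ of density $\delta$ share $a$ elements. Take two independent concatenations of $m$ i.i.d.\ words with law $Q$, each conditioned to have weight $lj$. Let $H^Q(a)$ be the probability that they share $a$ ones. Counting socket labelings gives
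$$\frac{\E N_j^2}{(\E N_j)^2}=\sum_aH_n(a)\,\frac{H^Q(la)}{H_{nl}(la)}.$$
Write $a/n=\delta^2+\sigma^2x$, where $\sigma^2=\delta(1-\delta)$. For fixed $\eta>0$ and $|x|>\eta$, the number $\delta'$ is bounded away from $\delta$. Since $\delta>\delta_0$, Lemma \ref{lem:shape}(c) and \eqref{eq:pair} show that these terms are exponentially small.

For $|x|\le\eta$ with $\eta$ small, apply Stirling's formula and the local limit theorem, uniformly over small exponential tilts \cite{BR}, to the vector $(|Y|,|Y'|,Y\cdot Y')$. Here $Y'$ is an independent copy of $Y$. The support of this vector contains $0$ and generates the lattice $2\mathbb Z\times2\mathbb Z\times\mathbb Z$. The variable $\sum_i(Y_i-\delta)(Y_i'-\delta)$ is uncorrelated with $|Y|$ and $|Y'|$, and has variance $k\sigma^4\kappa$ with $\kappa:=1+(k-1)\varrho^2$. So the summand equals
$$\frac{1+o(1)+O(x)}{\sqrt{2\pi n\sigma^4\kappa}}\exp\Big\{-\frac{nx^2}2\Big(1-l+\frac l\kappa+O(x)\Big)\Big\}.$$
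By \eqref{eq:KS}, $1-l+l/\kappa>0$. Laplace's method gives
$$\frac{\E N_j^2}{(\E N_j)^2}=\big(1-(l-1)(k-1)\varrho^2\big)^{-1/2}+o(1).$$

\noindent\emph{Step 4: short cycles.}
The numbers of cycles of length $2i$ in $G$, for $i\ge1$, converge to independent Poisson variables with means $\lambda_i=((l-1)(k-1))^i/(2i)$. For these counts, biasing by $N_j$ is the same as conditioning on a fixed word of weight $j$ being a codeword. The labels at the checks are then i.i.d.\ with law $Q$, conditioned on their total weight, so their empirical law converges to $Q$. Given the labels, the sockets are matched uniformly within each label.

Let $\Pi(x,x'):=Q(Y_2=x'\mid Y_1=x)$, a matrix with eigenvalues $1$ and $\varrho$. The expected number of rooted oriented cycles whose variables have the values $x_1,\dots,x_i$ tends to $\prod_{a=1}^i(l-1)(k-1)\Pi(x_a,x_{a+1})$, where $x_{i+1}=x_1$. Joint factorial moments factorize in the limit, because overlapping cycles contribute $O(1/n)$. So the cycle counts converge to independent Poisson variables with means $\lambda_i\operatorname{tr}\Pi^i=\lambda_i(1+\varrho^i)$. Finally,
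$$\exp\Big(\sum_i\lambda_i\varrho^{2i}\Big)=\big(1-(l-1)(k-1)\varrho^2\big)^{-1/2},$$
which matches Step 3. Hence $N_j/\E N_j$ has an almost surely positive limit in law, and the lemma follows.
\end{proof}

\end{document}
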